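\documentclass[oneside,letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Jts}{\mathbb J}
\newcommand{\M}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mul}{\operatorname{mul}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\igeom}{\mathrm i_{\rm geom}}
\newcommand{\ifoc}{\mathrm i_{\rm foc}}
\newcommand{\ivar}{\mathrm i_{\rm var}}
\newcommand{\iv}[2]{[\![#1,\,#2]\!]}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

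\title[Sharp Stability Bounds for the Focal and Geometric Index]{Sharp Stability Bounds for the Focal and Geometric Index in semi-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C50, 53D12, 34C10, 47A56}

\begin{document}

\begin{abstract}
We determine all the values that the number of focal points along a semi-Riemannian geodesic, counted with multiplicity (geometric index) or with signature (focal index), can take under small perturbations of the Jacobi equation. The focal points may be degenerate, may accumulate, and may include the final endpoint. The least value of the geometric index is a total variation built from the Maslov index. The greatest is either the total order of vanishing of the Jacobi determinant or infinity, and we find the exact number of derivatives of the curvature that separates the two cases. This gives necessary and sufficient conditions for the stability of both indexes. In the last part of the paper we give examples; in particular, the focal index can be unstable at a nondegenerate conjugate point.
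\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a geodesic $\gamma:[a,b]\to\M$ in a semi-Riemannian manifold $(\M,\mathfrak g)$, and perturb slightly the geodesic or the metric. How many conjugate points can the perturbed geodesic have? The same question can be asked for the focal points of a submanifold orthogonal to $\gamma$ at $\gamma(a)$, and there are two natural ways of counting. The \emph{geometric index} $\igeom$ adds the multiplicities of the focal points. The \emph{focal index} $\ifoc$ adds their signatures, that is, the signatures of $\mathfrak g$ on the spaces of derivatives of the Jacobi fields that vanish there.

This problem was studied by Mercuri, Piccione and Tausk in \cite{MPT}, following work of Helfer \cite{Hel}. When $\gamma(b)$ is not focal, they prove that the Maslov index is stable, and that it equals $\ifoc$ if the focal points are nondegenerate. They deduce that $\igeom$ is stable along Riemannian and causal Lorentzian geodesics. For other geodesics they show by examples that focal points can disappear and that $\ifoc$ can jump.

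Later work has clarified the structure of a single geodesic. Piccione and Tausk \cite{PT} proved that any compact subset of $]a,b]$ can be the set of conjugate instants. Giamb\`o, Piccione and Portaluri \cite{GPP} computed the contribution of a degenerate point to the Maslov index by means of partial signatures. Musso, Pejsachowicz and Portaluri \cite{MPP} gave a stable count of conjugate points as a topological degree, and Javaloyes and Piccione \cite{JP} obtained comparison theorems for Maslov indexes. These stable counts bound the number of focal points of a nearby geodesic from below. We know of no earlier determination of the values that $\igeom$ and $\ifoc$ actually take, nor of a characterization of their stability.

We give both, for every smooth Jacobi equation and every $C^k$-topology on the curvature. Let $d(t)$ be the order of vanishing at $t$ of the determinant of a basis of the Jacobi fields that satisfy the initial conditions. If $d(t)$ is finite, let $\mu(t)$ be the contribution of $t$ to the Maslov index, and set
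\[
\kappa(t)=\min\big\{d(t),\ d(t)-|\mu(t)|+1\big\}.
\]
Our main result (Theorem~\ref{thm:main}) is the following dichotomy. If $d(t)<\infty$ and $\kappa(t)\le k+3$ for all $t$, then the geometric indexes of the $C^k$-small perturbations are exactly the integers $N$ with
\[
\sum_{a<t<b}|\mu(t)|\ \le\ N\ \le\sum_{a<t\le b}d(t),
\]
and the focal indexes fill another explicit interval. In every other case the focal index takes all integer values, and the geometric index takes all values from a number $\ivar$ up to and including $\infty$. Here $\ivar$ is the least total variation of a step function lying between the lower and the upper Maslov index of $\gamma|_{[a,t]}$.

It follows that $\igeom$ is stable \emph{if and only if} $\gamma(b)$ is not focal and the metric is definite on the space attached to each focal point. For $\ifoc$ the criterion is the same, except that points with $d(t)=2$ are also allowed (Corollary~\ref{thm:stable}). The bounds apply to $C^{k+2}$-small perturbations of the metric, and if $\gamma$ is injective then all the values are attained by such perturbations (Theorem~\ref{thm:geometric}). Unlike \cite{MPT}, where the coefficients of the differential problem need only be continuous, we take them smooth, as they are in the geometric problem.

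The proofs reduce the problem to curves of symmetric matrices. The idea that any curve of Lagrangians with nondegenerate derivative comes from a Jacobi equation is due to \cite{PT}; we need a version of it with estimates. For \emph{holomorphic} perturbations of Hermitian matrix functions, the behavior of real eigenvalues is governed by the sign characteristic; see \cite{GLR,Ol,MNTX,NN}. Our criterion for $\igeom$ is the analogue of Krein's definiteness criterion in that theory, and the deformations of Subsection~\ref{sub:unfold} are changes of Jordan structure of the kind studied by Ol'shevskii \cite{Ol}. Two difficulties are absent from the holomorphic setting. First, we control only finitely many derivatives, possibly far fewer than $d(t)$, so the zeros of the determinant cannot be counted by the theorems of Rouch\'e or Rolle. We use instead quadratic forms built from divided differences, an idea borrowed from Loewner's theory of monotone matrix functions \cite{Do}. Second, the determinant may vanish to infinite order on an arbitrary compact set, which must be removed without creating unnecessary focal points.

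The paper is organized as follows. Section~\ref{sec:prel} sets up the differential problem, its charts and the index $\ivar$. Section~\ref{sec:matrices} contains the results on curves of symmetric matrices. In Section~\ref{sec:stability} we state and prove the stability theorems. Section~\ref{sec:examples} is devoted to examples.

\section{Preliminaries}\label{sec:prel}

We write $n_+(B)$ and $n_-(B)$ for the numbers of positive and negative eigenvalues of a symmetric matrix $B$, and $\iv xy$ for the set of integers $N$ with $x\le N\le y$. References to \cite{MPT} follow the numbering of the arXiv version.

\subsection{The differential problem}

A \emph{quadruple} $X=(g,R,P,S)$ consists of a nondegenerate symmetric bilinear form $g$ on $\R^n$, a smooth curve $R$ of $g$-symmetric operators defined on $[a,b]$, a $g$-nondegenerate subspace $P\subset\R^n$, and a $g$-symmetric operator $S$ on $P$. When convenient, we extend $R$ smoothly beyond $b$. Let $\Jts$ be the $n$-dimensional space of solutions of
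\[
J''=RJ,\qquad J(a)\in P,\qquad J'(a)+SJ(a)\in P^\perp .
\]
For $t\in\,]a,b]$ let $\Jts[t]=\{J(t):J\in\Jts\}$. Its $g$-orthogonal complement is
\[
\Jts[t]^\perp=\{J'(t):J\in\Jts,\ J(t)=0\}.
\]
The dimension of this space is the \emph{multiplicity} $\mul(t)$, and the signature of $g$ on it is $\sgn(t)$. The instant $t$ is \emph{focal} if $\mul(t)>0$. It is called \emph{nondegenerate}, or \emph{definite}, if $g$ is so on $\Jts[t]^\perp$. We set
\[
\igeom(X)=\sum_{t\in]a,b]}\mul(t),\qquad \ifoc(X)=\sum_{t\in]a,b]}\sgn(t).
\]
The first sum may be infinite; the second is defined when the first is finite.

\begin{defin}
Let $k\in\{-1,0,1,\dots,\infty\}$. We say that $X_j\to X$ \emph{in $C^k$} if $g_j\to g$, suitable bases of $P_j$ and the matrices of $S_j$ converge to those of $P$ and $S$, and $R_j\to R$ in $C^k$. For $k=-1$ the last condition means that $\int_a^tR_j\to\int_a^tR$ uniformly. We denote by $\mathcal G_k(X)$ and $\mathcal F_k(X)$ the sets of values that $\igeom$ and $\ifoc$, respectively, take in \emph{every} $C^k$-neighborhood of $X$.
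\end{defin}

The convergence used in \cite[Theorem 5.2.1]{MPT} is the case $k=0$.

\subsection{Charts}

The solutions of $J''=RJ$ form a symplectic space with the form $\omega(J_1,J_2)=g(J_1,J_2')-g(J_1',J_2)$. The subspace $\Jts$ is Lagrangian, and so is the space of solutions vanishing at a given instant. Let $Y,Z$ be $n\times n$ matrix solutions whose columns form a symplectic basis, the columns of $Y$ spanning $\Jts$:
\begin{equation}\label{eq:wronski}
Y^TgY'=Y'^TgY,\qquad Z^TgZ'=Z'^TgZ,\qquad Z^TgY'-Z'^TgY=\Id .
\end{equation}
Any two Lagrangians have a common Lagrangian complement \cite[Corollary 3.2.9]{MPT}, so $Z$ can be chosen invertible at any given instant. On a compact interval where $Z$ is invertible, we call $\beta=Z^{-1}Y$ a \emph{chart} of $X$. A change of basis of $\Jts$ changes $\beta$ by a constant congruence. Substituting $Y=Z\beta$ in \eqref{eq:wronski} gives
\begin{equation}\label{eq:beta}
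\beta'=(Z^TgZ)^{-1},\qquad \beta^T=\beta .
\end{equation}
If $x\in\Ker\beta(t)=\Ker Y(t)$, then $Y'x=Z\beta'x$ at $t$, so $g(Y'x,Y'x)=x^T\beta'x$. Therefore
\begin{equation}\label{eq:mulsgn}
\mul(t)=\dim\Ker\beta(t),\qquad \sgn(t)=\text{signature of $\beta'(t)$ on $\Ker\beta(t)$}.
\end{equation}
The right-hand sides are invariant under smooth congruences $\beta\mapsto C(t)^T\beta C(t)$. We use \eqref{eq:mulsgn} as a definition for arbitrary curves of symmetric matrices.

\begin{lem}\label{thm:charts}
Let $\beta$ be a chart of $X$ on $I=[\alpha,\alpha']\subset\,]a,b]$.
\begin{enumerate}
\item[(a)] If $X_j\to X$ in $C^k$, then $\beta$ is the $C^{k+3}$-limit of charts $\beta_j$ of $X_j$. Moreover, there is $\varepsilon>0$ such that, for large $j$, $X_j$ has no focal instant in $]a,a+\varepsilon]$.
\item[(b)] Let $\beta_j\to\beta$ in $C^{k+3}$ be smooth curves of symmetric matrices, each equal to $\beta$ near $\alpha$ and, if $\alpha'<b$, near $\alpha'$. Then, for large $j$, there are quadruples $X_j=(g,R_j,P,S)$, converging to $X$ in $C^k$, that have the chart $\beta_j$ on $I$ and the same charts as $X$ outside $I$.
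\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $Y_j,Z_j$ for $X_j$ with initial values converging to those of $Y,Z$. Then $Y_j\to Y$ and $Z_j\to Z$ in $C^{k+2}$. For $k=-1$ this follows by writing the equation as
\[
J'=W+UJ,\qquad W'=-U(W+UJ),\qquad U=\textstyle\int_a^tR.
\]
By \eqref{eq:beta}, $\beta_j\to\beta$ in $C^{k+3}$. For the second claim, choose the bases so that the last $n-\dim P$ columns of $Y_j$ and $Y$ vanish at $a$, and divide these columns by $t-a$. The resulting matrices converge uniformly, and the limit is invertible at $a$ because $\R^n=P\oplus P^\perp$.

(b) For large $j$ the matrix $G_j=(\beta_j')^{-1}$ exists. Put $A_j=\frac12G_j^{-1}G_j'=-\frac12\beta_j''(\beta_j')^{-1}$, and solve
\[
Z_j'=Z_jA_j,\qquad Z_j(\alpha)=Z(\alpha).
\]
By \eqref{eq:wronski} and \eqref{eq:beta}, $Z$ solves the same problem with $\beta$ in place of $\beta_j$. Both $Z_j^TgZ_j$ and $G_j$ solve $H'=A_j^TH+HA_j$, and they agree at $\alpha$, so they are equal. Hence $Z_j^TgZ_j'=\frac12G_j'$ is symmetric. Differentiating, we see that $Z_j^TgZ_j''$ is symmetric, that is, $R_j=Z_j''Z_j^{-1}$ is $g$-symmetric. Since $2A_j\beta_j'+\beta_j''=0$, the matrix $Y_j=Z_j\beta_j$ also solves $Y_j''=R_jY_j$.

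Near $\alpha$ nothing has changed, and we put $R_j=R$ to the left of $I$. If $\alpha'<b$, then near $\alpha'$ we have $(Y_j,Z_j)=(O_jY,O_jZ)$ with $O_j$ constant and $O_j^TgO_j=g$. We put $R_j=O_jRO_j^{-1}$ to the right of $I$; this does not affect the charts there.

Finally, $Z_j\to Z$ in $C^{k+2}$ and $O_j\to\Id$, so $R_j\to R$ in $C^k$. For $k=-1$, use $R_j=(Z_j'Z_j^{-1})'+(Z_j'Z_j^{-1})^2$.
\end{proof}

\subsection{The Maslov functions and the variation index}

\begin{lem}\label{thm:transition}
If $\beta_1,\beta_2$ are charts on the same interval, then $n_+(\beta_2)-n_+(\beta_1)$ is constant.
\end{lem}

\begin{proof}
We may use the same $Y$ for both. Then $Z_2=Z_1+YQ$ with $Q$ constant and symmetric, and $\beta_2=T\beta_1$ with $T=(\Id+\beta_1Q)^{-1}$. The matrix
$M=\left(\begin{smallmatrix}-\beta_1&\Id\\ \Id&Q\end{smallmatrix}\right)$
is invertible on the interval, so it suffices to prove
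\begin{equation}\label{eq:transition}
n_+(\beta_2)-n_+(\beta_1)=n_+(M)-n .
\end{equation}
If $\beta_1$ is invertible, $M$ is congruent to $(-\beta_1)\oplus(\beta_1^{-1}+Q)=(-\beta_1)\oplus\beta_2^{-1}$, and \eqref{eq:transition} follows. In general, replace $\beta_1$ by $\beta_1-\varepsilon\Id$. The derivative of $\beta_2$ in $\varepsilon$ is $-TT^T<0$, so no term of \eqref{eq:transition} changes for small $\varepsilon>0$.
\end{proof}

Hence there is a unique function $m_-:\,]a,b]\to\Z$ that vanishes near $a$ and differs from $n_+(\beta)$ by a constant on the interval of each chart $\beta$. We put $m_+=m_-+\mul$. The function $m_-$ is lower semicontinuous and $m_+$ is upper semicontinuous. At a nonfocal instant $t$, their common value is the Maslov index of the problem on $[a,t]$ (see Remark~\ref{thm:maslov}).

Suppose that $X_j\to X$ in $C^{-1}$, and cover $[a+\varepsilon,b]$ by finitely many charts. By Lemma~\ref{thm:charts}(a) and \eqref{eq:transition}, the constants for $X_j$ equal those for $X$ when $j$ is large. So, for each $t$ and all large $j$,
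\begin{equation}\label{eq:nested}
m_-(t)\le m_-^j(t)\le m_+^j(t)\le m_+(t).
\end{equation}

\begin{defin}
A \emph{selection} for $X$ is a left-continuous function $m:\,]a,b]\to\Z$ with finitely many jumps such that $m_-\le m\le m_+$. The \emph{variation index} $\ivar(X)$ is the least total variation of a selection, or $\infty$ if there is none.
\end{defin}

By semicontinuity, it suffices to check $m_-\le m\le m_+$ outside a finite set.

\begin{lem}\label{thm:lower}
We have $\ivar\le\igeom$. If $X_j\to X$ in $C^{-1}$, then $\ivar(X)\le\liminf\ivar(X_j)$.
\end{lem}

\begin{proof}
If there are finitely many focal instants, there is exactly one selection. Its one-sided limits at $t$ lie in $\iv{m_-(t)}{m_+(t)}$, so its jump is at most $\mul(t)$ in absolute value. This proves the first claim.

Suppose that infinitely many $X_j$ have selections of variation at most $N$. These vanish near $a$, so by Helly's theorem a subsequence converges pointwise. The limit is integer valued, has variation at most $N$, and lies between $m_-$ and $m_+$ by \eqref{eq:nested}. Its left-continuous version is a selection for $X$ of variation at most $N$.
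\end{proof}

\section{Curves of Symmetric Matrices}\label{sec:matrices}

In this section a \emph{curve} is a smooth curve of real symmetric matrices. It is \emph{flat} at a point if it vanishes there together with all its derivatives. The instant under study is placed at $t=0$.

\subsection{The normal form and the local invariants}

\begin{lem}\label{thm:normal}
Near $0$, every curve $\beta$ is smoothly congruent to
\begin{equation}\label{eq:normal}
\diag(\epsilon_1t^{e_1},\dots,\epsilon_st^{e_s})\oplus\phi(t),
\end{equation}
where $\epsilon_i=\pm1$, $e_i\ge0$, and $\phi$ is flat at $0$. Either summand may be absent.
\end{lem}

\begin{proof}
If $\beta$ is not flat, write $\beta=t^e\beta_1$ with $\beta_1(0)\neq0$. After a constant congruence, the first diagonal entry of $\beta_1(0)$ is nonzero. Completing the square splits off $\pm t^e$, and we conclude by induction on the size.
\end{proof}

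An entry $\epsilon t^e$ with $e\ge1$ is a \emph{block} of order $e$ and sign $\epsilon$. Let $d$ be the order of vanishing of $\det\beta$ at $0$. It is finite exactly when $\phi$ is absent. In that case, let $\mu$ be the jump of $n_+(\beta)$ across $0$. Then
\begin{equation}\label{eq:dmu}
d=\sum e_i,\qquad \mu=\sum_{e_i\text{ odd}}\epsilon_i,\qquad \sgn(0)=\sum_{e_i=1}\epsilon_i .
\end{equation}
The formula for $\mu$ is the partial signature formula of \cite{GPP}. We set
\[
p=\frac{d+\mu}2,\qquad q=\frac{d-\mu}2,\qquad \kappa=\min\big\{p+q,\ 2\min\{p,q\}+1\big\}.
\]
This $\kappa$ is the number defined in the Introduction. A block of order $2h$ contributes $(h,h)$ to $(p,q)$. A block of order $2h+1$ contributes $(h+1,h)$ if it is positive and $(h,h+1)$ if it is negative. If $d=\infty$ we put $p=q=\infty$. Observe that $\beta'(0)$ is definite on $\Ker\beta(0)$ if and only if $p=0$ or $q=0$.

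For $d<\infty$, let $u$ be the number of blocks that take negative values for $t<0$, and $v$ the number of those that take positive values for $t<0$. Then $u\le p$, $v\le q$, and
\begin{equation}\label{eq:uv}
n_+(\beta(0^-))=n_+(\beta(0))+v=n-n_-(\beta(0))-u .
\end{equation}
Replacing $\beta$ by $-\beta$ exchanges $p$ with $q$ and $u$ with $v$. We define
\begin{align*}
F&=\iv{\mu-\min\{q,\half p\}}{\mu+\min\{p,\half q\}},\\
F^-&=\iv{-\half{(q+v)}}{\half{(p+u)}}.
\end{align*}

In the next two subsections, $\beta$ is defined on $I=[-\eta,\eta]$, it is singular only at $0$, and $d<\infty$. We put $I^-=[-\eta,0]$. The invariants of another curve $\tilde\beta$ at an instant $t$ are denoted by $\tilde p(t)$, $\tilde q(t)$, and so on. For $A\subset I$ we write $\mathrm N(\tilde\beta,A)$ and $\Sigma(\tilde\beta,A)$ for the sums over $A$ of the multiplicities and of the signatures of $\tilde\beta$.

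\subsection{Semicontinuity of the invariants}

\begin{prop}\label{thm:key}
Every curve $\tilde\beta$ sufficiently close to $\beta$ in $C^\kappa(I)$ satisfies
\[
\sum_{t\in I}\tilde p(t)\le p,\qquad \sum_{t\in I}\tilde q(t)\le q .
\]
\end{prop}

\begin{proof}
If $\det\tilde\beta$ has only zeros of finite order, then they are finite in number, and comparing $n_+$ at the endpoints of $I$ gives
\begin{equation}\label{eq:conservation}
\sum_t\big(\tilde p(t)-\tilde q(t)\big)=p-q .
\end{equation}
If $p=q$, then $\kappa=d$. By Rolle's theorem $\det\tilde\beta$ has at most $d$ zeros, counted with their orders, and we are done. Otherwise we may assume $p>q$, so that $\kappa=2q+1$. By \eqref{eq:conservation}, it suffices to prove $\sum\tilde q(t)\le q$.

Let $\mathcal R(\beta,0)$ be the space of principal parts $f=\sum_{i\ge1}f_it^{-i}$ (finite sums, $f_i\in\R^n$) such that $\beta f$ is smooth at $0$. It carries the symmetric form
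\[
[f,h]=\operatorname{Res}_0\langle\beta f,h\rangle,
\]
where the residue is that of the formal Laurent series. Adding smooth functions to $f$ and $h$ does not change this residue. Hence a smooth congruence induces an isometry of these spaces that preserves the order of the poles.

For a block $\epsilon t^e$, a basis is $t^{-1},\dots,t^{-e}$, and $[t^{-i},t^{-j}]$ is $\epsilon$ if $i+j=e+1$ and zero otherwise. So $\mathcal R(\beta,0)$ is nondegenerate, with $p$ positive and $q$ negative squares. The same computation, applied to any curve $\tilde\beta$ at any instant $t$, shows:
\begin{itemize}
\item[($*$)] for every integer $l\le\tilde q(t)$, the space $\mathcal R(\tilde\beta,t)$ has an $l$-dimensional negative semidefinite subspace whose elements have poles of order at most $l$.
\end{itemize}
Indeed, with the instant placed at $0$, take in the $i$-th block the span of $t^{-1},\dots,t^{-l_i}$, where $l_i$ is at most the contribution of that block to $\tilde q$ and $\sum l_i=l$. If a flat summand is present, use it instead: all its principal parts are admissible, and the form vanishes on them.

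Suppose now that $\beta_j\to\beta$ in $C^{2q+1}$ and that the sum of the $q$-invariants of each $\beta_j$ is at least $l=q+1$. Fix $j$. By ($*$), there are finitely many singular instants $\tau$ of $\beta_j$ and negative semidefinite subspaces $E_\tau\subset\mathcal R(\beta_j,\tau)$ of dimension $l_\tau$, with poles of order at most $l_\tau$, such that $\sum l_\tau=l$. List these instants as $x_1,\dots,x_l$, repeating each $\tau$ exactly $l_\tau$ times, and put $\pi(t)=\prod(t-x_i)$. Every $f=\sum f_\tau\in\bigoplus E_\tau$ has the form $w/\pi$, where $w$ is a vector polynomial of degree less than $l$. These polynomials form an $l$-dimensional space $W_j$.

Recall that the divided difference $H[y_0,\dots,y_i]$ of a smooth function $H$ is the sum of the residues of $H/\prod(t-y_\nu)$. For $w\in W_j$ the function $\beta_jw/\pi$ is smooth, so
\begin{equation}\label{eq:dd1}
(\beta_jw)[x_1,\dots,x_i]=0,\qquad 1\le i\le l .
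\end{equation}
Near $\tau$ the difference $f-f_\tau$ is smooth, so
\begin{equation}\label{eq:dd2}
\langle\beta_jw,w\rangle[x_1,x_1,\dots,x_l,x_l]
=\sum_\tau\operatorname{Res}_\tau\langle\beta_jf,f\rangle=\sum_\tau[f_\tau,f_\tau]\le0 .
\end{equation}
These divided differences have order at most $2l-1=2q+1$. By the Hermite--Genocchi formula, a divided difference of order $i$ is an average of $H^{(i)}/i!$ over the convex hull of the nodes.

As $j\to\infty$ all the nodes tend to $0$, and along a subsequence $W_j$ converges to an $l$-dimensional space $W$ of polynomials of degree less than $l$. Passing to the limit in \eqref{eq:dd1} and \eqref{eq:dd2}, we find that for every $w\in W$ we have $\beta w=O(t^l)$, and the coefficient of $t^{2l-1}$ in $\langle\beta w,w\rangle$ is nonpositive. Thus $t^{-l}W$ is a negative semidefinite subspace of $\mathcal R(\beta,0)$ of dimension $q+1$. This is impossible, because $\mathcal R(\beta,0)$ has a positive definite subspace of codimension $q$.
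\end{proof}

\begin{cor}\label{thm:upper}
Every curve $\tilde\beta$ sufficiently close to $\beta$ in $C^\kappa(I)$ satisfies
\[
\mathrm N(\tilde\beta,I)\le d,\qquad \Sigma(\tilde\beta,I)\in F,\qquad \Sigma(\tilde\beta,I^-)\in F^- .
\]
\end{cor}

\begin{proof}
The first claim follows from $\mul\le\tilde p+\tilde q$. For the others it suffices, by symmetry, to prove the upper bounds.

Let $h$ be the number of negative blocks of $\tilde\beta$ of odd order at least $3$, over all instants of $I$. By \eqref{eq:dmu}, $\Sigma(\tilde\beta,I)\le\mu+h$. Each of these blocks contributes at least $1$ to $\sum\tilde p$ and at least $2$ to $\sum\tilde q$. So $h\le\min\{p,\half q\}$.

For $I^-$, let $h$ count only such blocks at instants $t<0$. Let $\mu'=\sum_{t<0}\tilde\mu(t)$, and let $h'$ be the number of positive blocks of order one of $\tilde\beta$ at $0$. Then $\Sigma(\tilde\beta,I^-)\le\mu'+h+h'$. Since $\sum_{t<0}\tilde p=\mu'+\sum_{t<0}\tilde q$, Proposition~\ref{thm:key} gives
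\[
\mu'+2h+h'\le p.
\]
On the other hand, $n_+(\tilde\beta(0^-))=n_+(\beta(0^-))+\mu'$ and $n_-(\tilde\beta(0))\ge n_-(\beta(0))$. By \eqref{eq:uv}, $\mu'+\tilde u(0)\le u$, and so $\mu'+h'\le u$. Adding the two inequalities gives $2\Sigma(\tilde\beta,I^-)\le p+u$.
\end{proof}

\subsection{Deformations of a zero of finite order}\label{sub:unfold}

We say that $\beta$ \emph{can be deformed} into a curve with a given property if there are curves with that property that are arbitrarily $C^\infty$-close to $\beta$ and equal to $\beta$ near the endpoints of $I$. Deformations can be composed.

Let $D$ be the normal form of $\beta$, and let $D_\delta\to D$ be symmetric matrix polynomials of bounded degree. If $\chi$ is a cutoff function equal to $1$ near $0$, then for small $\delta$ the curve $D+\chi(D_\delta-D)$ is invertible wherever $\chi\ne1$. Undoing the congruence, we get a deformation of $\beta$ that has the singularities of $D_\delta$ near $0$, and no others. In particular, we may replace a block $\epsilon t^e$ by $\epsilon f(t)$, where $f$ is any real monic polynomial of degree $e$ with small roots.

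\begin{lem}\label{thm:merge}
The curve $\beta$ can be deformed into a curve, singular only at $0$, that has there one block of order $\kappa$ and $d-\kappa$ blocks of order one. If $\mu\ne0$, all these blocks have the sign of $\mu$.
\end{lem}

\begin{proof}
Consider two blocks $\epsilon t^e$ and $\epsilon't^{e'}$ that are not both of odd order with the same sign. Then $t^{e+e'}+\epsilon\epsilon'\delta^2$ is a product $f\,h$ of real monic polynomials of degrees $e$ and $e'$. Indeed, this is automatic if $e$ and $e'$ are both even, and in the other cases the polynomial has a real root. The matrix
\begin{equation}\label{eq:merge}
\begin{pmatrix}\epsilon f&\delta\\ \delta&\epsilon'h\end{pmatrix}
\end{equation}
tends to $\diag(\epsilon t^e,\epsilon't^{e'})$ as $\delta\to0$. Its determinant is $\epsilon\epsilon't^{e+e'}$, and it has rank one at $t=0$. So the two blocks have \emph{merged} into one of order $e+e'$. This operation preserves $d$ and $\mu$.

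After merging as long as possible, we are left either with a single block, in which case $\kappa=d$, or with $|\mu|$ blocks of odd order and equal sign. In the second case, given two blocks of orders $e,e'\ge3$, factor out $t$ and merge the resulting blocks of even order. This gives blocks of orders $e+e'-1$ and $1$. Repeating, we reach the orders $d-|\mu|+1,1,\dots,1$. The signs are determined by $\mu$.
\end{proof}

\begin{prop}\label{thm:realize}
Every element of $\iv{|\mu|}d$, of $\iv0d$, of $F$ and of $F^-$ is the value of $\mathrm N(\tilde\beta,I)$, $\mathrm N(\tilde\beta,I^-)$, $\Sigma(\tilde\beta,I)$ and $\Sigma(\tilde\beta,I^-)$, respectively, for a curve $\tilde\beta$ into which $\beta$ can be deformed.
\end{prop}

\begin{proof}
\emph{The values of $\mathrm N$.} Apply Lemma~\ref{thm:merge}. The block of order $\kappa$ can be replaced by a polynomial with any number of distinct real roots from $1$ to $\kappa$, or with none if $\mu=0$. This gives all the values in $\iv{|\mu|}d$. For $I^-$, split all the blocks into simple roots, and place any number of these to the left of $0$ and the others to the right.

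\emph{The values of $\Sigma(\tilde\beta,I)$.} If all the blocks of $\tilde\beta$ have order $1$ or $3$, then $\Sigma(\tilde\beta,I)=\mu-h_++h_-$, where $h_\pm$ count the positive and the negative blocks of order $3$. A triple root can be split into simple ones, so it suffices to reach the two endpoints of $F$ in this way. By symmetry we assume $p\ge q$, and we start from the curve given by Lemma~\ref{thm:merge}.

Consecutive roots of odd multiplicity of a scalar polynomial give blocks of opposite signs. Since $\kappa\ge2q$, we can split the large block into $\half q$ consecutive pairs, each made of a triple and a simple root, followed by simple roots. By choosing the order within the pairs, we give all the triple roots any prescribed sign. This reaches the upper endpoint of $F$, and also the lower one if $p=q$.

If $p>q$, the large block is $t^{2q+1}$, and there are $p-q-1$ blocks equal to $t$. Let $s=\min\{p-q-1,q\}$. Replace the large block by a polynomial with $s$ double roots and, at other points, roots of total multiplicity $2(q-s)+1$. We arrange the latter, from the left, in the pattern triple, simple, triple, simple, and so on, completed by simple roots. This gives $\half{(q-s+1)}$ positive triple roots. Now translate $s$ of the blocks $t$ to the double roots, and merge them there by \eqref{eq:merge}. This gives $s$ more positive blocks of order $3$. The total is
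\[
s+\half{(q-s+1)}=\min\{q,\half p\},
\]
as required.

\emph{The values of $\Sigma(\tilde\beta,I^-)$.} By symmetry it suffices to treat nonnegative values. If a block $\epsilon t^e$ is negative for $t<0$, replacing it by $\epsilon(t+\delta)t^{e-1}$, with $\delta>0$, creates a positive simple root at $-\delta$. Doing this for $i\le u$ blocks, and then moving the roots at $0$ to the right, gives the value $i$.

After doing it for all $u$ blocks, what remains at $0$ has invariants $(p-u,q)$. Its blocks are all positive for $t<0$, so those of odd order have sign $-1$, and $p-u\le q$. By Lemma~\ref{thm:merge} we obtain a block of order at least $2(p-u)$. For any $h\le\half{(p-u)}$, we split off from it, to the left of $0$, $h$ pairs made of a negative triple root and a positive simple root. We move all its other roots, and the other blocks at $0$, to the right. This gives the value $u+h$, and $u+\half{(p-u)}=\half{(p+u)}$.
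\end{proof}

The next lemma shows that the exponent $\kappa$ in Proposition~\ref{thm:key} cannot be lowered.

\begin{lem}\label{thm:threshold}
Let $r<\kappa$ and $N\ge1$. Arbitrarily $C^r$-close to $\beta$, and equal to $\beta$ near the endpoints of $I$, there are curves singular only at $0$ with invariants $(p+N,q+N)$. There are also such curves that are singular on a whole neighborhood of $0$.
\end{lem}

\begin{proof}
By Lemma~\ref{thm:merge} we may assume that there is a block $\pm t^\kappa$. Multiply it by $\rho(t/\delta)$, where $\rho\ge0$ is smooth and equal to $1$ outside $[-1,1]$. The change is $O(\delta^{\kappa-r})$ in $C^r$. Choose $\rho$ vanishing only at $0$, to order $2N$, or vanishing on a neighborhood of $0$.
\end{proof}

\subsection{Removal of flat points}

A step function $m$ on an interval is \emph{compatible} with a curve $\phi$ of size $c$ if $n_+(\phi)\le m\le c-n_-(\phi)$ on that interval, outside a finite set.

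\begin{lem}\label{thm:flat}
Let $\phi$ be a curve of size $c$ on an open interval $I$, let $K\subset I$ be compact, and let $K_0\ne\emptyset$ be the set of points of $K$ where $\phi$ is flat. Let $m$ be an integer valued step function on a subinterval of $I$ (possibly empty), compatible with $\phi$. Then there are curves $\tilde\phi$, arbitrarily $C^\infty$-close to $\phi$ and equal to $\phi$ outside an arbitrarily small neighborhood of $K_0$, such that:
\begin{enumerate}
\item[(i)] $\tilde\phi$ is flat at no point of $K$;
\item[(ii)] $m$ is compatible with $\tilde\phi$.
\end{enumerate}
Given $N$, one can also arrange that $\tilde\phi$ has $N\le p,q<\infty$ at some instant to the left of $K_0$.
\end{lem}

\begin{proof}
Let $U_\delta$ be the open $\delta$-neighborhood of $K_0$. Choose a smooth $\psi$ with values in $[0,1]$, equal to $0$ on $U_\delta$ and to $1$ outside $U_{3\delta}$, with $|\psi^{(i)}|\le C_i\delta^{-i}$. On $U_{3\delta}$ every derivative of $\phi$ is $O(\delta^l)$ for every $l$. Hence $\psi\phi\to\phi$ in $C^\infty$ as $\delta\to0$.

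Fix a small $\delta$, and let $\theta$ be \emph{any} curve equal to $\phi$ outside $U_\delta$. Then
\[
\tilde\phi=\big(\psi+\varepsilon(1-\psi)\big)\theta=\psi\phi+\varepsilon(1-\psi)\theta
\]
is a positive multiple of $\theta$, and it is close to $\phi$ for small $\varepsilon>0$. So it suffices to construct a curve $\theta$ with the required properties, without any smallness condition.

The set $U_\delta$ has finitely many components, and the points near which $\phi$ has constant rank are dense. In each component choose an interval $[x,y]$ whose interior contains the points of $K_0$ in that component. We choose $x$ and $y$ so that $\phi$ has constant rank near them, and so that they are neither jumps of $m$ nor endpoints of its domain. Extend $m$, if necessary, to a step function on $[x,y]$ with values in $\iv0c$ that is constant and compatible with $\phi$ near $x$ and near $y$.

Near each of these two points we can write
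\[
\phi=C^T\diag(1,\dots,1,0,\dots,0,-1,\dots,-1)\,C,
\]
with $C$ smooth and $\det C>0$. The group of matrices with positive determinant is connected, so $C$ extends smoothly over $[x,y]$. On $[x,y]$ we put
\[
\theta=C^T\diag(f_1,\dots,f_c)\,C .
\]
The functions $f_i$ are chosen to have, at $x$ and $y$, the Taylor series of the constants displayed above. On $]x,y[$ we require $f_i$ to be positive where $i\le m$ and negative where $i>m$, apart from simple zeros at the jumps of $m$ where it changes sign. These conditions are consistent, because $m$ is compatible with $\phi$ near $x$ and $y$. Outside the intervals $[x,y]$ we put $\theta=\phi$.

Then (ii) holds. On $]x,y[$ the determinant of $\theta$ has only zeros of finite order. At every other point of $K$, the curve $\theta$ has the same Taylor series as $\phi$, which is nonzero. This proves (i). For the last claim, give $f_1$ an additional zero of order $2N$ at a point between the first $x$ and $\min K_0$.
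\end{proof}

\section{Stability of the Geometric and of the Focal Index}\label{sec:stability}

\subsection{Reduction to finite type}

For a quadruple $X$ and $t\in\,]a,b]$, let $d(t)$, $\mu(t)$, $p(t)$, $q(t)$, $\kappa(t)$, $F(t)$ and $F^-(t)$ be the invariants of a chart at $t$. They do not depend on the chart: $d(t)$ is the order of vanishing of $\det Y$, and $\mu$, $u$, $v$ are determined by $m_\pm$. At a nonfocal instant the numbers are zero and the two sets are $\{0\}$.

We say that $X$ has \emph{finite type} if $d(t)<\infty$ for all $t$. This is the case if $R$ is real analytic. A quadruple of finite type has finitely many focal instants and a unique selection, so
\begin{equation}\label{eq:ivar}
\ivar(X)=\sum_{a<t<b}|\mu(t)| .
\end{equation}

\begin{prop}\label{thm:reduction}
Suppose that $X$ is not of finite type, and let $N\ge1$. Then every $C^\infty$-neighborhood of $X$ contains a quadruple $\tilde X=(g,\tilde R,P,S)$ of finite type, with $\ivar(\tilde X)\le\ivar(X)$, that has an instant in $]a,b[$ where $p,q\ge N$.
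\end{prop}

\begin{proof}
Let $c(t)$ be the size of the flat summand in \eqref{eq:normal} at $t$. Equivalently, $n-c(t)$ is the largest size of a minor of $Y$ that is not flat at $t$. So a condition $c(t)<c$ is open in $(X,t)$ for the $C^\infty$-topology. If $\ivar(X)<\infty$, fix a selection $m$ of least variation.

We use the following step repeatedly. Suppose that, on a neighborhood of a compact set $K\subset\,]a,b]$, a chart is smoothly congruent to $\beta_1\oplus\phi$, where $\phi$ has size $c$ and $\det\beta_1$ has at most one zero, of finite order. Then $c(t)\le c$ there, with equality exactly where $\phi$ is flat. Let $m_0$ be the constant $m_--n_+(\beta)$ of the chart. Then $m$ is a selection on this neighborhood exactly when $m-m_0-n_+(\beta_1)$ is compatible with $\phi$. By Lemmas~\ref{thm:flat} and \ref{thm:charts}(b), an arbitrarily small perturbation achieves $c(t)<c$ on $K$ and keeps $m$ a selection. It changes the chart only near the points of $K$ where $c(t)=c$.

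First apply the step with $K=\{t_0\}$, where $d(t_0)=\infty$, using the last claim of Lemma~\ref{thm:flat}. This creates an instant $t_1<b$ with $N\le p,q<\infty$. Since $c(t_1)=0$, all later steps can leave the charts near $t_1$ unchanged.

Now let $c=\max c(t)$, and suppose $c\ge1$. It suffices to lower this maximum. The set $E=\{t:c(t)=c\}$ is compact. By the normal form, each point of $E$ has a punctured neighborhood on which $\mul\le c$. Hence only finitely many points of $E$ have $\mul>c$. We apply the step at each of them, with $K$ reduced to that point and in disjoint intervals. After this we still have $c(t)\le c$ everywhere, and $\mul=c$ on the new set $E$.

Cover $E$ by the relative interiors of finitely many compact intervals $K_i$ such that, on a neighborhood of each $K_i$, a chart has an invertible principal submatrix of size $n-c$. This property persists under small perturbations. Completing the square, it gives a decomposition $\beta_1\oplus\phi$ with $\beta_1$ invertible. Apply the step to $K_1,K_2,\dots$ in turn. Each time, take the perturbation so small that $c(t)<c$ remains true on the preceding intervals and outside the interiors of all the $K_i$. At the end, $c(t)<c$ everywhere.
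\end{proof}

\subsection{The range of the indexes}

\begin{defin}
A quadruple is \emph{$k$-tame} if it has finite type and $\kappa(t)\le k+3$ for all $t\in\,]a,b]$.
\end{defin}

\begin{teo}\label{thm:main}
Let $X$ be any quadruple, and let $-1\le k\le\infty$.
\begin{enumerate}
\item[(a)] If $X$ is $k$-tame, then on every sufficiently small $C^k$-neighborhood of $X$ both indexes are finite, and their sets of values are exactly
\[
\mathcal G_k(X)=\Big[\!\!\Big[\sum_{a<t<b}|\mu(t)|,\ \sum_{a<t\le b}d(t)\Big]\!\!\Big],
\qquad
\mathcal F_k(X)=\sum_{a<t<b}F(t)+F^-(b).
\]
\item[(b)] If $X$ is not $k$-tame, then
\[
\mathcal G_k(X)=\{N\in\Z:N\ge\ivar(X)\}\cup\{\infty\},\qquad \mathcal F_k(X)=\Z .
\]
\end{enumerate}
In both cases $\liminf_{\tilde X\to X}\igeom(\tilde X)=\ivar(X)$, and all the values are attained by perturbing $R$ alone.
\end{teo}

\begin{proof}
Lemma~\ref{thm:lower} gives $\liminf\igeom(\tilde X)\ge\ivar(X)$ in all cases.

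(a) Choose charts on disjoint intervals around the focal instants. If $X_j\to X$ in $C^k$, then for large $j$ all the focal instants of $X_j$ lie in these intervals, and the charts converge in $C^{k+3}$ by Lemma~\ref{thm:charts}(a). If $b$ is focal, we extend $\beta_j-\beta$ beyond $b$ by Seeley's operator \cite{Se}, a linear extension operator for smooth functions that is continuous in every $C^r$-norm. Since $\kappa(t)\le k+3$, Corollary~\ref{thm:upper} applies at each focal instant. Together with the lower bound and \eqref{eq:ivar}, it shows that the indexes of $X_j$ lie in the stated sets for large $j$.

Conversely, by Proposition~\ref{thm:realize} and Lemma~\ref{thm:charts}(b), the contributions of the focal instants can be prescribed independently by $C^\infty$-small perturbations of $R$. So all the stated values are attained. This half of the argument uses only that $X$ has finite type.

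(b) For each $N$, every $C^k$-neighborhood of $X$ contains a quadruple $\tilde X$ of finite type, with $\ivar(\tilde X)\le\ivar(X)$, that has an instant where $p,q\ge N$. If $X$ is not of finite type, this is Proposition~\ref{thm:reduction}. Otherwise $\kappa(t)>k+3$ for some $t$, and it follows from Lemma~\ref{thm:threshold} with $r=k+3$, Lemma~\ref{thm:charts}(b) and \eqref{eq:ivar}.

By the second half of (a),
\[
\mathcal G_\infty(\tilde X)\supset\iv{\ivar(X)}{2N},\qquad
\mathcal F_\infty(\tilde X)\supset\iv{\tilde m-\half N}{\tilde m+\half N},
\]
where $\tilde m=\sum_{t<b}\tilde\mu(t)$. By \eqref{eq:nested}, $\tilde m$ lies in the fixed interval $\iv{m_-(b)}{m_+(b)}$ when $\tilde X$ is close to $X$. As $N$ is arbitrary, all the stated finite values occur in every $C^k$-neighborhood of $X$.

The value $\infty$ is obtained from the last claim of Lemma~\ref{thm:threshold}, or by replacing a flat summand $\phi$ with the curve $\psi\phi$ from the proof of Lemma~\ref{thm:flat}.
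\end{proof}

\begin{cor}\label{thm:stable}
Let $-1\le k\le\infty$.
\begin{enumerate}
\item[(a)] The geometric index is constant on a $C^k$-neighborhood of $X$ if and only if $b$ is not focal and every focal instant is definite.
\item[(b)] The focal index is defined and constant on a $C^k$-neighborhood of $X$ if and only if $b$ is not focal and every focal instant is definite or has $d(t)=2$.
\end{enumerate}
\end{cor}

\begin{proof}
Either condition implies $\kappa(t)\le2$ for all $t$, hence $k$-tameness. If $X$ is not $k$-tame, neither index is constant near $X$; for $\igeom$, note that every neighborhood contains quadruples of finite type and quadruples with $\igeom=\infty$. So we may use Theorem~\ref{thm:main}(a).

The set $\mathcal G_k(X)$ is a single point exactly when $d(b)=0$ and $d(t)=|\mu(t)|$ for all $t<b$. This proves (a). The set $F(t)$ is a single point exactly when $p=0$, $q=0$ or $p=q=1$. The set $F^-(b)$ contains $\iv{-v}u$, and $u+v=\mul(b)$. This proves (b).
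\end{proof}

\begin{cor}\label{thm:lorentz}
If $n_-(g)\le1$ and all the focal instants of $X$ are nondegenerate, then $\igeom(\tilde X)\le\igeom(X)$ for all $\tilde X$ sufficiently $C^0$-close to $X$.
\end{cor}

\begin{proof}
All the blocks have order one. So $d(t)=\mul(t)$ and $q(t)\le1$, whence $\kappa(t)\le3$.
\end{proof}

\begin{rem}\label{thm:maslov}
If $b$ is not focal, then $m_-(b)=m_+(b)$ is the Maslov index of \cite{MPT}. Indeed, both numbers are locally constant, by \eqref{eq:nested} and \cite[Theorem 5.2.1]{MPT}. When all the focal instants are nondegenerate, both equal $\ifoc$, by \eqref{eq:dmu} and \cite[Theorem 5.1.2]{MPT}. Such quadruples are dense, by Proposition~\ref{thm:reduction} and the splitting of blocks into simple roots.
\end{rem}

\subsection{The geometrical problem}

Let $\gamma:[a,b]\to\M$ be a nonconstant geodesic of a smooth metric $\mathfrak g$. Let $\mathcal P$ be a submanifold that is nondegenerate at $\gamma(a)$ and orthogonal to $\gamma$ there. A parallel frame of $T\M$ along $\gamma$ turns the Jacobi equation into a quadruple $X$. A parallel frame of $(\gamma')^\perp$, taken modulo $\gamma'$ if $\gamma$ is lightlike, gives a reduced quadruple $X^\circ$. Both have the focal instants, multiplicities and signatures of $\gamma$ \cite[Subsection 2.3]{MPT}.

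\begin{lem}\label{thm:reduced}
The quadruples $X$ and $X^\circ$ have the same functions $m_\pm$ and $d$. Hence $\mathcal G_k(X)=\mathcal G_k(X^\circ)$ and $\mathcal F_k(X)=\mathcal F_k(X^\circ)$.
\end{lem}

\begin{proof}
Given a chart $\beta^\circ=(Z^\circ)^{-1}Y^\circ$ of $X^\circ$, we find a chart of $X$ that is smoothly congruent to the sum of $\beta^\circ$ and an invertible curve. If $\gamma$ is not lightlike, $X$ is the direct sum of $X^\circ$ and the scalar problem $J''=0$, $J(a)=0$, and this is clear.

If $\gamma$ is lightlike, put $z_0=\gamma'$ and $y_0=(t-a)\gamma'$. The solutions of the reduced equation are the Jacobi fields orthogonal to $\gamma'$, modulo $y_0$ and $z_0$. Lift the columns of $Y^\circ$ to $\mathcal P$-Jacobi fields $y_i$, and those of $Z^\circ$ to Jacobi fields $z_i$, all orthogonal to $\gamma'$. Choose a $\mathcal P$-Jacobi field $y_*$ with $\mathfrak g(y_*,\gamma')=t-a$, so that $\omega(z_0,y_*)=1$. Add multiples of $z_0$ to the $z_i$ so that $\omega(z_i,y_*)=0$, and complete to a symplectic basis
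\[
Y=(y_0,y_1,\dots,y_n,y_*),\qquad Z=(z_*,z_1,\dots,z_n,z_0).
\]
Then $\mathfrak g(z_*,\gamma')=1$, so $Z$ is invertible where $Z^\circ$ is. The first column of $\beta=Z^{-1}Y$ is $(0,\dots,0,t-a)^T$, and its central block is $\beta^\circ$. Hence $\beta$ is congruent to $\beta^\circ\oplus\diag(1,-1)$.

The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{teo}\label{thm:geometric}
Let $0\le k\le\infty$.
\begin{enumerate}
\item[(a)] Let $\mathfrak g_j\to\mathfrak g$ in $C^{k+2}$ on compact sets. Let $\gamma_j$ be $\mathfrak g_j$-geodesics, orthogonal to submanifolds $\mathcal P_j$, with $\gamma_j'(a)\to\gamma'(a)$. Assume that the tangent spaces of $\mathcal P_j$ at $\gamma_j(a)$, and the second fundamental forms in the direction $\gamma_j'(a)$, converge to those of $\mathcal P$. Then $\liminf\igeom(\gamma_j)\ge\ivar(X)$. If $X$ is $k$-tame, then $\igeom(\gamma_j)\in\mathcal G_k(X)$ and $\ifoc(\gamma_j)\in\mathcal F_k(X)$ for large $j$.
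\item[(b)] If $\gamma$ is injective, every element of $\mathcal G_k(X)$ is the geometric index, and every element of $\mathcal F_k(X)$ is the focal index, along a sequence as in \textup{(a)} with $\gamma_j=\gamma$ and $\mathcal P_j=\mathcal P$.
\end{enumerate}
\end{teo}

\begin{proof}
(a) The geodesics and suitable parallel frames converge in $C^{k+2}$, and the curvature tensors converge in $C^k$. So the associated quadruples converge to $X$ in $C^k$, and Theorem~\ref{thm:main} applies.

(b) By Theorem~\ref{thm:main} and Lemma~\ref{thm:reduced}, it suffices to realize a $C^k$-small change $\tilde R-R^\circ$ of the reduced curvature by a $C^{k+2}$-small change of $\mathfrak g$.

Choose parallel fields $E_i$ that complete $\gamma'$ to a frame and include representatives of the frame used for $X^\circ$. Since $\gamma$ is injective, $(t,x)\mapsto\exp_{\gamma(t)}\sum x_iE_i(t)$ gives coordinates around $\gamma$. Let $B(t)$ be the symmetric matrix of $g((\tilde R-R^\circ)\cdot,\cdot)$, bordered with zeros in the lightlike case and extended to $\R$ by Seeley's operator. Fix a cutoff function $\chi$ equal to $1$ near $\gamma$, and a smooth compactly supported function $\varphi$ of integral $1$. Using the averaging device familiar from extension theorems, set
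\[
\tilde{\mathfrak g}=\mathfrak g+\Omega\,{\rm d}t^2,\qquad
\Omega(t,x)=\chi(t,x)\sum_{i,l}x_ix_l\int B_{il}(t+y\cdot x)\,\varphi(y)\,{\rm d}y .
\]
Near $\gamma$ we have $\Omega=x^TB(t)x+O(|x|^3)$, so the two metrics have the same $1$-jet along $\gamma$. Hence $\gamma$ is still a geodesic, with the same parallel fields, and $\mathcal P$ has the same second fundamental form at $\gamma(a)$. The curvature component $\mathfrak g(\mathcal R(\gamma',E_i)\gamma',E_l)$ changes by $\frac12\partial_i\partial_l\Omega=B_{il}$. So the new reduced curvature is $\tilde R$.

To estimate $\Omega$, let $A''=B$ with $A(a)=A'(a)=0$. Then
\[
x_ix_lB_{il}(t+y\cdot x)=\partial_{y_i}\partial_{y_l}\big[A_{il}(t+y\cdot x)\big].
\]
Integrating by parts,
\[
\Omega=\chi\sum_{i,l}\int A_{il}(t+y\cdot x)\,\partial_i\partial_l\varphi(y)\,{\rm d}y .
\]
Therefore $\|\Omega\|_{C^{r+2}}\le C_r\|\tilde R-R^\circ\|_{C^r}$ for every integer $r\ge0$.
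\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Instability at a nondegenerate conjugate point}\label{sub:sphere}

Consider a unit spacelike geodesic of length $3\pi/2$ in a space of constant curvature $1$, with $\mathcal P$ a point. The reduced quadruple has $R=-\Id$ and $P=\{0\}$. The only conjugate instant is $\pi$, and a chart near it is $\beta(t)=\tan t\cdot g^{-1}$. This instant is nondegenerate, with $(p,q)=(n_+(g),n_-(g))$.

In four-dimensional de Sitter space, $(p,q)=(2,1)$ and $\kappa=3$. For every $k\ge0$ we get
\[
\mathcal G_k=\{1,2,3\},\qquad \mathcal F_k=\{0,1\}.
\]
The drop of the focal index can be seen explicitly. With $s=\tan t$, the curve
\[
\begin{pmatrix}s&\delta&\delta\\ \delta&s&0\\ \delta&0&-s\end{pmatrix}
\]
has determinant $-s^3$, and its kernel at $s=0$ is spanned by the null vector $(0,1,-1)$.

Thus the hypotheses of \cite[Theorem 5.1.2]{MPT}, under which the focal index equals the Maslov index, do not make the focal index stable. It is remarked in passing, in the introduction of \cite{MPP} and in \cite[Section 5]{JP}, that nondegeneracy of the conjugate points persists under small perturbations. By Proposition~\ref{thm:key} and Lemma~\ref{thm:merge}, for focal instants in $]a,b[$ this holds precisely when they are definite.

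For comparison, the degenerate instant constructed in \cite[Subsection 7.4]{MPT} has $d=3$ and $\mu=-1$. There $\mathcal G_k=\{1,2,3\}$ and $\mathcal F_k=\{-1,0\}$ for all $k\ge0$.

\subsection{Dependence on the number of derivatives}

In the same family, take $(p,q)=(2,2)$, so that $\kappa=4$. Under $C^3$-small perturbations of the metric, the geometric index takes exactly the values $0,1,2,3,4$. Under $C^2$-small perturbations it takes every value, including $\infty$, and the focal index takes every integer value. So the assumption $n_-(g)\le1$ in Corollary~\ref{thm:lorentz} cannot be dropped.

More generally, if $n=p+q\ge4$ and $q=\half n$, then $\kappa=n$. The number of conjugate points is then bounded under $C^{n-1}$-small perturbations of the metric, and unbounded under $C^{n-2}$-small ones. No fixed number of derivatives suffices in all dimensions.

\subsection{Sequences of geodesics of a fixed metric}

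The problem in \cite{MPT} was first posed for geodesics $\gamma_j\to\gamma$ of a single metric. Theorem~\ref{thm:geometric}(a) then applies with $k=\infty$. Its bounds cannot be improved in terms of the invariants of $\gamma$ used here, as the following construction shows.

Let $X=(g,R,P,S)$ be any quadruple, and let $R_j\to R$ in $C^\infty$ realize a given element of $\mathcal G_\infty(X)$ or of $\mathcal F_\infty(X)$. Passing to a subsequence, assume $\|R_j-R\|_{C^j}\le2^{-j^2}$. Take a smooth $\rho$ supported in $]\frac34,\frac32[$ with $\rho(1)=1$. Then
\[
R(t,y)=R(t)+\sum_j\rho(2^jy)\big(R_j(t)-R(t)\big)
\]
is smooth, and $R(\cdot,2^{-j})=R_j$. Near $\{x=0\}$ in $\R^n\times\R\times\R$, consider the metric
\[
g({\rm d}x,{\rm d}x)+{\rm d}y^2+\big(1+g(R(t,y)x,x)\big)\,{\rm d}t^2 .
\]
The lines $\gamma_y(t)=(0,y,t)$ are geodesics. They are orthogonal at $t=a$ to the submanifolds $\{(x,y,a+\frac12g(Sx,x)):x\in P\}$. The reduced quadruple of $\gamma_y$ is the direct sum of $(g,R(\cdot,y),P,S)$ and a scalar problem without focal instants. So $\gamma_0$ has the invariants of $X$, and the geodesics $\gamma_{2^{-j}}\to\gamma_0$ all have the prescribed index.

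\end{document}
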